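\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dyad}[2]{|#1\rangle\langle #2|}
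\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Random set product systems and noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 60G20, 60D05, 81S22}
\keywords{Arveson systems, black noise, spectral type, spatial product, Bessel zero sets, unravelling}

\begin{abstract}
Noises and random closed sets are the two main probabilistic sources of Arveson systems of type II. We show that random sets produce systems, and invariants, which no noise can. The spatial product of two suitable random set systems has a stationary factorising measure type which is not the spectral type of any continuous product of probability spaces. This answers a question of Tsirelson in the negative. The Arveson system of the zeros of Brownian motion is not even a subsystem of the Arveson system of a noise. The same holds for Bessel zero sets of each Hausdorff dimension $\alpha\ges 1/2$, whereas for small $\alpha$ the Bessel system is isomorphic to the system of a black noise. As an application we obtain explicit spatial quantum dynamical semigroups having no stochastic unravelling.
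\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Up to cocycle conjugacy, $E_0$-semigroups on $B(\Hil)$ are classified by their Arveson systems (\cite{Arv}). Those of type I are entirely accounted for by classical probability: each consists of the $L^2$-spaces of the increments of a Brownian motion. This is why quantum dynamical semigroups with bounded generator can be recovered by averaging the solutions of linear stochastic Schr\"odinger equations (see \cite{BaG}). More generally any noise, that is any stationary continuous product of probability spaces, has a spatial Arveson system. Tsirelson and Vershik discovered that this can be of type II$_0$, in which case the noise is called black (\cite{TsV}).

A second supply of type II systems comes from random closed sets. Following ideas of Vershik and Warren, Tsirelson associated a type II$_0$ system $\E^\alpha$ with the zero set of a Bessel process, for each value $\alpha\in\,]0,1[$ of its Hausdorff dimension (\cite{Tsi-three},\cite{Tsi-non}). The Brownian zeros correspond to $\alpha=1/2$. Conversely, Liebscher showed that each pointed Arveson system determines a stationary factorising measure type of random closed sets, and that all such types occur (\cite{Lie}). For a noise this invariant is its spectral type. Bhat, Lindsay and Mukherjee translated part of the correspondence into Hilbert space terms: their roots generate the type I part, and their cluster construction implements the Cantor--Bendixson derivative (\cite{BLM}). They also gave an intrinsic formula for Skeide's spatial product (\cite{Ske}; see also \cite{BLMS}).

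It is natural to ask whether noises account for spatial systems in the way that Brownian motion accounts for type I. For the invariants, this is Question 9b8 of Tsirelson's survey \cite{Tsi-survey}, which asks whether every factorising measure type comes from a continuous product of probability spaces. For the systems themselves, the least one could hope for is that every spatial Arveson system is a subsystem of the system of some noise.

We answer both questions negatively. A spatial product provides a stationary counterexample to the first (Theorem~\ref{thm:A}). For the second, the original examples suffice: if $\alpha\ges1/2$ then $\E^\alpha$ embeds in the system of no noise (Theorem~\ref{thm:B}). It follows that certain explicit spatial quantum dynamical semigroups cannot be unravelled by any noise, classical or not (Corollary~\ref{cor:unravel}). Some restriction on $\alpha$ is necessary, since for small $\alpha$ the system $\E^\alpha$ is precisely the system of a black noise (Theorem~\ref{thm:C}). Thus the Bessel family undergoes a phase transition. We do not locate the transition, nor do we characterise the spectral types of noises.

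The proof of Theorem~\ref{thm:A} combines Liebscher's description of spatial products by disjoint random sets (\cite{Lie-spatial}) with Tsirelson's method of selecting subnoises by the size of their spectral sets (\cite{Tsi-scaling}, Section 6b). The new point is to select two subnoises which are forced to be independent. For Theorem~\ref{thm:B} we regard an embedding as a continuous measurement. A spectral set meets about $n^\alpha$ out of $n$ small intervals, while the measured data fluctuate at order $\sqrt n$, so for $\alpha\ges1/2$ the measurement must be asymptotically blind to the set. An exact two-point computation shows that this is impossible. The construction in Theorem~\ref{thm:C} resembles a disordered pinning model at its $L^2$-critical point. Its closest relatives known to us are the critical stochastic heat flow of Caravenna, Sun and Zygouros (\cite{CSZ}), shown to be a black noise by Gu and Tsai (\cite{GuT}), and its pinning counterpart (\cite{WeY}). These correspond formally to $\alpha=0$; none of their results is used here.

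Sections~\ref{sec:noise} and~\ref{sec:regen} contain the background on noises and on the systems of regenerative sets. Tsirelson's question is settled in Section~\ref{sec:spatial}. Section~\ref{sec:two} is devoted to the two-point computation, which is applied in Section~\ref{sec:large}. The black noises are constructed in Section~\ref{sec:small}.

\emph{Conventions}. Our terminology for Arveson systems and inclusion systems is that of \cite{BLM}, and an \emph{embedding} is an isometric morphism of Arveson systems. Intervals denoted $I,J,K$ are compact and nondegenerate. We write $\C$ for the space of compact subsets of $\Real$, including $\emptyset$, and $\C_I$ for those contained in $I$. The dyad $\dyad xx$ is abbreviated to $[x]$. Both the trace norm and the $L^1$-norm are denoted $\norm{\cdot}_1$. The constant $C$ may change from line to line.

\section{Noises and spectral types}\label{sec:noise}

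In this section we collect the facts that we need about noises. The general reference is \cite{Tsi-survey}.

\begin{definition}
A \emph{continuous product of probability spaces} is a standard probability space with a generating family of sub-$\sigma$-fields $\F_I$ such that, for adjacent intervals $I$ and $J$, the $\sigma$-fields $\F_I$ and $\F_J$ are independent and generate $\F_{I\cup J}$. It is a \emph{noise} when equipped with a measurable measure-preserving flow whose time $h$ map carries each $\F_I$ to $\F_{I+h}$.
\end{definition}

For a finite union of intervals $A$, let $\F_A$ be the $\sigma$-field generated by those of its intervals, and let $\Ex_A$ be the corresponding conditional expectation. For a noise, the spaces $L^2(\F_{[0,t]})$ form an Arveson system, pointed by the constant function $1$; we call it a \emph{noise system}. Inner products of units are exponential in $t$, so every normalised unit $v$ of a noise system satisfies
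\begin{equation}\label{eq:unit}
\norm{v_t-1}_2=O(\sqrt t\,)\qquad(t\to0).
\end{equation}

\begin{definition}
Let $\M$ be a measure type on $\C$, with restrictions $\M_I$ to $\C_I$. It is \emph{factorising} if $\{\emptyset\}$ is not null, $\{Z:t\in Z\}$ is null for each $t$, and $\M_{I\cup J}$ is the image of $\M_I\times\M_J$ under union whenever $I$ and $J$ are adjacent. It is \emph{stationary} if it is translation invariant.

A continuous product of probability spaces has \emph{spectral type} $\M$ if, for each $I$, there is a projection-valued measure $\Pi$ on $\C_I$, acting on $L^2(\F_I)$ and having the same null sets as $\M_I$, such that
\[
\Pi\{Z:Z\subset A\}=\Ex_A
\]
for all finite unions $A$ of subintervals of $I$. We then set $\mu_f:=\ip f{\Pi(\cdot)f}$.
\end{definition}

Every noise has a stationary factorising spectral type (\cite{Tsi-survey}, Section 9). It is Liebscher's invariant of the pointed noise system (\cite{Lie}, Theorem 3.16 and Proposition 3.18). A nontrivial noise is \emph{black} if the singletons form a null set.

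\section{Regenerative systems}\label{sec:regen}

In this section we put Tsirelson's random set systems in a form suited to computation.

Let $k$ be a strictly positive Borel function on $]0,\infty[$ with $\int k=\infty$ and $\int\min(x,1)k(x)\,dx<\infty$, and set $\kappa:=\sqrt k$. Let $\zeta$ be the driftless subordinator with L\'evy density $k$ (see \cite{Ber}). Define a translation invariant measure $\nu$ on $\C\setminus\{\emptyset\}$ as the image of $da\,d\ell\,d\Prob$ under
\begin{equation}\label{eq:range}
(a,\ell,\zeta)\mapsto Z=a+\overline{\zeta([0,\ell])}\qquad(a\in\Real,\ \ell>0).
\end{equation}

\begin{lemma}\label{lem:split}
The measure $\nu$ is finite on each $\C_I$. For $s\in\Real$, the set $\{Z:s\in Z\}$ is null, and the restriction of $\nu$ to $\{\min Z<s<\max Z\}$ is the image under union of
\[
1_{\{\max Z_1<s<\min Z_2\}}\,k(\min Z_2-\max Z_1)\,\nu(dZ_1)\,\nu(dZ_2).
\]
\end{lemma}

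\begin{proof}
Finiteness holds because $\int\Prob(\zeta_\ell\les t)\,d\ell<\infty$. Since $\zeta$ is the sum of its jumps, $Z$ is Lebesgue null, and integration in $a$ gives the second assertion. Thus, on $\{\min Z<s<\max Z\}$, exactly one jump passes over $s$. Sum over the jumps using Mecke's formula. The time $\ell_1$ and size $x$ of the jump have intensity $d\ell_1\,k(x)\,dx$, and the paths before and after it are independent copies of $\zeta$. It remains to replace the variables $\ell$ and $x$ by $\ell-\ell_1$ and $a+\zeta_{\ell_1-}+x$.
\end{proof}

Set $\Hil:=L^2(\C,\delta_\emptyset+\nu)$ and $\Omega:=1_{\{\emptyset\}}$, and let $\Hil_I$ be the subspace of functions supported in $\C_I$. By Lemma~\ref{lem:split}, for adjacent intervals $I<J$ we may identify $\Hil_{I\cup J}$ with $\Hil_I\ot\Hil_J$ by sending $f$ to
\begin{equation}\label{eq:tensor}
(Z_1,Z_2)\mapsto f(Z_1\cup Z_2)\,\kappa(\min Z_2-\max Z_1),
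\end{equation}
the last factor being omitted if either set is empty. These identifications are associative, and translations act strongly continuously on $\Hil$. Therefore $(\Hil_{[0,t]})_{t>0}$ is an Arveson system with unit $\Omega$, whose measure type is that of $\delta_\emptyset+\nu$. A root of $\Omega$ would be supported by singletons, so the system is of type II$_0$ (\cite{BLM}, Theorem 3.7).

\begin{lemma}\label{lem:generate}
Let $F_I\subset\Hil_I$ be spanned by $\Omega$ and the functions of $(\min Z,\max Z)$. The spaces $F_{I_1}\ot\cdots\ot F_{I_n}$, for the partitions of $I$ obtained by repeated bisection, have dense union in $\Hil_I$.
\end{lemma}

\begin{proof}
By \eqref{eq:tensor}, such a space consists of all the $L^2$-functions which depend only on which sets $Z\cap I_j$ are nonempty and on their endpoints. In the limit these data determine $Z$, so the martingale convergence theorem applies.
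\end{proof}

\begin{definition}
For $0<\alpha<1$, the \emph{Bessel system} $\E^\alpha$ is the system obtained from $k(x)=x^{-1-\alpha}$.
\end{definition}

Its measure type on $[0,t]$ is that of the zeros of a Bessel process of dimension $2-2\alpha$ started away from $0$, so this is the system of \cite{Tsi-three}. Whenever $\E^\alpha$ is being discussed we set
\[
p:=\tfrac12(1+\alpha),\quad\text{so that}\quad\kappa(x)=x^{-p}.
\]
Under $\nu$, the pair $(\min Z,\max Z)$ has density $u(\max Z-\min Z)$, where $u$ is the potential density of $\zeta$. With a hat denoting Laplace transform,
\begin{equation}\label{eq:u}
u(x)=\frac{\alpha\,x^{\alpha-1}}{\Gamma(\alpha)\Gamma(1-\alpha)},\qquad
\widehat u(\lambda)=\frac{\alpha\,\lambda^{-\alpha}}{\Gamma(1-\alpha)},\qquad
\int_0^x u(x-a)\int_a^\infty k(y)\,dy\,da=1 .
\end{equation}
Dilation by $\ve$ multiplies $\nu$-measure by $\ve^{2p}$. Hence there are unitaries $R_\ve:\Hil_I\to\Hil_{\ve I}$, compatible with \eqref{eq:tensor}, which fix $\Omega$ and satisfy $(R_\ve f)(Z)=\ve^{-p}f(Z/\ve)$ for $Z\neq\emptyset$.

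\begin{lemma}\label{lem:three}
For nonincreasing functions $f,g\ges0$ on $]0,1[$,
\[
\int_{\C_{[0,1]}}f(\min Z)\,g(1-\max Z)\,\nu(dZ)\les9\alpha\int_0^1f\int_0^1g .
\]
\end{lemma}

\begin{proof}
The left side is the integral of $f(a)g(b)u(c)$ over the simplex $a+b+c=1$. One of the three variables is at least $1/3$, and the corresponding factor is then at most three times its integral over $]0,1[$. Integrate the other two factors, and use $\int_0^1u=\pi^{-1}\sin\pi\alpha\les\alpha$.
\end{proof}

\section{Spatial products}\label{sec:spatial}

In this section we answer Tsirelson's question. We use two regenerative sets, each of which is much thicker than the other along a sequence of scales.

\begin{notation}
Set $r_j:=2^{-j!}$ and $\theta_j:=r_j^{7/10}$ ($j\ges1$). With congruences taken modulo $2$, let
\[
k_i(x):=x^{-5/3}+x^{-7/4}\sum\nolimits_{j\equiv i}1_{[r_j,2r_j]}(x)\qquad(i=1,2),
\]
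and let $\nu_i$, $\M^i$ and $\E_i$ be the associated measure, measure type and Arveson system. Write $N_j(Z)$ for the number of intervals $[mr_j,(m+1)r_j]$, $m\in\mathbb Z$, which meet $Z$.
\end{notation}

Let $\M$ be the image under union of the restriction of $\M^1\times\M^2$ to \emph{disjoint} pairs. Disjointness may be checked interval by interval, so $\M$ is factorising, and it is clearly stationary. Disjoint compact sets are separated by every sufficiently fine partition, so $\M$ is the measure type of the spatial product $(\E_1\ot\Omega)\bigvee(\Omega\ot\E_2)$ (\emph{cf.}\ \cite{Lie-spatial}).

\begin{lemma}\label{lem:scales}
The following hold.
\begin{enumerate}
\item[(a)] For $\nu_i$-almost all $Z$, $\theta_jN_j(Z)$ tends to $\infty$ along $j\equiv i$ and to $0$ along $j\not\equiv i$.
\item[(b)] The set of intersecting pairs is not null for $\M^1_{[0,1]}\times\M^2_{[0,1]}$.
\end{enumerate}
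\end{lemma}

\begin{proof}
(a) Fix $a$ and $\ell$ in \eqref{eq:range}. Then $N_j(Z)$ is at least the number of jumps exceeding $r_j$. For $j\equiv i$ this is a Poisson variable with mean at least $\ell r_j^{-3/4}/2$, so the first limit follows from Chebyshev's inequality and the Borel--Cantelli lemma. On the other hand $r_jN_j(Z)$ is at most the Lebesgue measure of $Z+[-r_j,r_j]$, which is $2r_j+\sum\min(x,2r_j)$, the sum being over the jumps $x$. For $j\not\equiv i$ it follows that
\[
\Ex N_j(Z)\les2+C\ell\Big(r_j^{-2/3}+\sum_{m<j}r_m^{-3/4}+r_j^{-1}\sum_{m>j}r_m^{1/4}\Big)=O(r_j^{-2/3}).
\]
Therefore $\sum_{j\not\equiv i}\theta_jN_j(Z)$ has finite expectation.

(b) We use a standard Fourier argument. Let $m_1,m_2$ be the occupation measures of the two independent subordinators up to time $1$. Since $\int(1-\cos\xi x)k_i(x)\,dx\ges c|\xi|^{2/3}$ for some $c>0$,
\[
\Ex\Big|\int e^{\mathrm{i}\xi x}m_i(dx)\Big|^2\les\int_0^1\!\!\int_0^1e^{-c|s-t||\xi|^{2/3}}ds\,dt\les C(1+|\xi|)^{-2/3}.
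\]
Thus the convolution of $m_1$ with the reflection of $m_2$ almost surely has an $L^2$-density, and so the difference set of the two closed ranges has positive Lebesgue measure. Integrating over the starting points, we see that the intersecting pairs are not null for $\nu_1\times\nu_2$. Now cut at the integers, using factorisation, and translate.
\end{proof}

\begin{theorem}\label{thm:A}
The stationary factorising measure type $\M$ is not the spectral type of any continuous product of probability spaces.
\end{theorem}

\begin{proof}
Suppose that it is, and work on $[0,1]$. Set
\[
B_i:=\{Z:\theta_jN_j(Z)\to0\text{ along }j\not\equiv i\}\qquad(i=1,2).
\]
By Lemma~\ref{lem:scales}, for $\M^1\times\M^2$-almost every pair $(Z_1,Z_2)$, disjoint or not,
\begin{equation}\label{eq:colour}
Z_1\cup Z_2\in B_i\iff Z_{3-i}=\emptyset ,
\end{equation}
and if these conditions fail then $\theta_jN_j(Z_1\cup Z_2)\to\infty$ along $j\not\equiv i$.

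Consider the Markov operators
\[
U_j:=\prod_I\big(1-\theta_j+\theta_j\Ex_{[0,1]\setminus I}\big)=\int(1-\theta_j)^{N_j(Z)}\,\Pi(dZ),
\]
the product being over the dyadic intervals of length $r_j$. Along $j\not\equiv i$ they converge strongly to $\Pi(B_i)$. This orthogonal projection therefore preserves positivity and fixes $1$, so it is the conditional expectation onto some $\sigma$-field $\G_i$. By \eqref{eq:colour}, $\Pi(B_1)\Pi(B_2)=\Pi\{\emptyset\}=\Ex$. In other words, $\G_1$ and $\G_2$ are \emph{independent}.

Let $A$ be a finite union of dyadic intervals, with complement $A'$. For large $j$, $U_j$ factorises over $L^2(\F_A)\ot L^2(\F_{A'})$. Hence so does $\Pi(B_i)$, and
\[
L^2(\G_i)=L^2(\G_i\cap\F_A)\ot L^2(\G_i\cap\F_{A'}).
\]
Let $f_i\in L^2(\G_i)$ ($i=1,2$). By independence, $\Ex_A(f_1f_2)=\Ex_Af_1\cdot\Ex_Af_2$ when both functions are simple tensors, and so in general. As $\Ex_Af_i$ is $\G_i$-measurable, taking norms gives
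\[
\mu_{f_1f_2}\{Z\subset A\}=\mu_{f_1}\{Z\subset A\}\,\mu_{f_2}\{Z\subset A\}.
\]
Up to null sets these events form a generating $\pi$-system, so $\mu_{f_1f_2}$ is the image of $\mu_{f_1}\times\mu_{f_2}$ under union. The restriction of $\M$ to $B_i$ is $\M^i$, so we may choose $f_i$ with $\mu_{f_i}$ of type $\M^i_{[0,1]}$. Thus the image of the \emph{whole} of $\M^1_{[0,1]}\times\M^2_{[0,1]}$ is absolutely continuous with respect to $\M$.

Call $Z$ \emph{resolved} if there is a dyadic partition for which every piece $Z\cap I$ lies in $B_1\cup B_2$. By factorisation, for almost every pair $(Z_1,Z_2)$, \eqref{eq:colour} holds also for $(Z_1\cap I,Z_2\cap I)$, for all dyadic $I$, and neither set contains a dyadic point. For such a pair, $Z_1\cup Z_2$ is resolved if and only if $Z_1\cap Z_2=\emptyset$. Therefore the unresolved sets are $\M$-null but, by Lemma~\ref{lem:scales}(b), not null for the image of the whole product. This is a contradiction.
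\end{proof}

\begin{remark}
No assumption was made on spectral multiplicities. Thus no pointed Arveson system having the same measure type as this spatial product is isomorphic to a pointed noise system.
\end{remark}

\section{Two-point expansion}\label{sec:two}

In this section $1/2\les\alpha<1$, so that $3/4\les p<1$, and we work entirely within $\E^\alpha$. The stationary regenerative set has an infinite law, but its deviation from the vacuum on a bounded interval is described by a trace class operator. We compute the correlations of this operator between distant intervals.

\begin{notation}
For a trace class operator $\rho$ on $\Hil_I$, set $D\rho:=\rho-(\tr\rho)[\Omega]$. For points $g<I<d$, define $y_I(g,d)\in\Hil_I$ by
\[
y_I(g,d)(\emptyset):=\kappa(d-g),\qquad y_I(g,d)(Z):=\kappa(\min Z-g)\,\kappa(d-\max Z)\quad(Z\ne\emptyset),
\]
and set
\begin{equation}\label{eq:sigma}
\sigma_I:=\iint_{g<I<d}D[y_I(g,d)]\,dg\,dd,\qquad\sigma:=\sigma_{[0,1]}.
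\end{equation}
\end{notation}

To see that the integral converges, take $I=[0,1]$ and write $a:=\min Z$ and $b:=1-\max Z$. Define vectors in $\Hil_{[0,1]}\ominus\mathbb C\Omega$ by
\[
\chi:=1,\qquad w(x,y):=\kappa(x+a)\,\kappa(y+b)\qquad(x,y>0).
\]
Let $m(x)^2:=\int_x^{x+1}k$. Then $m\les\kappa$ and $m\in L^2(\Real_+)$. By Lemma~\ref{lem:three} and inspection respectively,
\begin{equation}\label{eq:w}
\norm{w(x,y)}\les3m(x)m(y),\qquad t^{2p}w(tx,ty)\to(xy)^{-p}\chi\quad(t\to\infty).
\end{equation}
At $(g,d)=(-x,1+y)$ the integrand in \eqref{eq:sigma} is
\begin{equation}\label{eq:q}
q(x,y):=\kappa(x+y+1)\big(\dyad{w(x,y)}\Omega+\dyad\Omega{w(x,y)}\big)+D[w(x,y)].
\end{equation}
It is integrable in trace norm, by the first of the following two beta integrals:
\begin{equation}\label{eq:beta}
\begin{aligned}
c_1&:=\iint_{\Real_+^2}\frac{dx\,dy}{(xy(1+x+y))^p}=\frac{\Gamma(1-p)^2\Gamma(3p-2)}{\Gamma(p)},\\
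B&:=\int_0^\infty\frac{dx}{(x(1+x))^p}=\frac{\Gamma(1-p)\Gamma(2p-1)}{\Gamma(p)}.
\end{aligned}
\end{equation}
Other intervals are covered by translation and scaling. Since $R_\ve y_I(g,d)=\ve^py_{\ve I}(\ve g,\ve d)$,
\begin{equation}\label{eq:scale}
\sigma_{\ve I}=\ve^{1-\alpha}R_\ve\sigma_IR_\ve^*.
\end{equation}

\begin{lemma}\label{lem:consistent}
For $I\subset K$, the partial trace of $\sigma_K$ onto $\Hil_I$ is $\sigma_I$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $K=[r,t]$ and $I=[s,t]$. By \eqref{eq:tensor}, the partial trace of $[y_K(g,d)]$ is
\[
[y_I(g,d)]+\iint_{r<a<g'<s}k(a-g)\,u(g'-a)\,[y_I(g',d)]\,da\,dg'.
\]
Apply $D$, which commutes with the partial trace, and integrate over $g<r$ and $d>t$. By the last identity in \eqref{eq:u}, the second term supplies exactly the part of \eqref{eq:sigma} in which the left point lies in $]r,s[$.
\end{proof}

For non-overlapping intervals $I<J$, let $\sigma_{I,J}$ be the result of applying $D\ot D$ to the partial trace of $\sigma_K$ onto $\Hil_I\ot\Hil_J$. By Lemma~\ref{lem:consistent} this does not depend on the interval $K\supset I\cup J$. When $I$ and $J$ have length one and are at distance $\tau\ges0$, we view $\sigma_{I,J}$ as an operator on $\Hil_{[0,1]}\ot\Hil_{[0,1]}$ and denote it $\sigma(\tau)$. Let $\T$ be the trace class of $\Hil_{[0,1]}$, and set
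\[
A:=\dyad\chi\Omega,\qquad A_+:=A+A^*,\qquad A_-:=\mathrm{i}(A^*-A).
\]

\begin{proposition}\label{prop:two}
Let $\mathcal V$ be the trace norm closed linear span of $\{\sigma(\tau):\tau>0\}$. Then the following hold.
\begin{enumerate}
\item[(a)] $\norm{\sigma(\tau)}_1\les C\tau^{\alpha-1}$ for $\tau\ges1$.
\item[(b)] $\sigma\ot\sigma\in\mathcal V$.
\item[(c)] There are constants $a_+,a_->0$ such that $a_+A_+\ot A_+-a_-A_-\ot A_-$ lies in the closure of $\mathcal V+\sigma\ot\T+\T\ot\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $K$ to be the convex hull of the two intervals, and split the partial trace according to whether $Z$ misses or meets the interval between them. This gives $\sigma(\tau)=\sigma^0(\tau)+\sigma^1(\tau)$, where
\begin{align*}
\sigma^0(\tau)&=\iint_{\Real_+^2}(D\ot D)[y_\tau(x,y)]\,dx\,dy,\\
\sigma^1(\tau)&=\iint_{x,y>0,\ x+y<\tau}u(\tau-x-y)\,r(y)\ot l(x)\,dx\,dy .
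\end{align*}
Here $r(y):=\int_0^\infty q(x,y)\,dx$, $l(x):=\int_0^\infty q(x,y)\,dy$, and
\begin{align*}
y_\tau(x,y)&=\kappa(x+y+\tau+2)\,\Omega\ot\Omega+w'\ot\Omega+\Omega\ot w''+z,\\
w'&=w(x,y+\tau+1),\quad w''=w(x+\tau+1,y),\quad z=\kappa(x+a_1)\kappa(\tau+b_1+a_2)\kappa(y+b_2),
\end{align*}
the subscripts referring to the two tensor factors. Convergence of the integrals is part of the estimates which follow.

\emph{Claim 1}. $\norm{\sigma^0(\tau)}_1\les C(\tau^{-2\alpha}+\tau^{-2p})$ for all $\tau>0$ and, as $\tau\to\infty$,
\begin{equation}\label{eq:zero}
\tau^{2\alpha}\sigma^0(\tau)\to\tfrac12(c_1+B^2)A_+\ot A_+-\tfrac12(c_1-B^2)A_-\ot A_- .
\end{equation}

Expand $[y_\tau(x,y)]$ into sixteen dyads. The map $D\ot D$ annihilates those having $[\Omega]$ as a tensor factor. It fixes
\[
\kappa(x+y+\tau+2)\dyad z{\Omega\ot\Omega},\qquad\dyad{w'\ot\Omega}{\Omega\ot w''}
\]
and their adjoints. By Lemma~\ref{lem:three}, $\norm z\les C\tau^{-p}m(x)m(y)$, so these two terms have norms at most
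\[
C(\tau xy(x+y+\tau))^{-p}\quad\text{and}\quad C(xy(x+\tau)(y+\tau))^{-p}.
\]
Substitute $(\tau x,\tau y)$ for $(x,y)$, and note that $2-4p=-2\alpha$. The two integrals are then seen to be bounded by $C\tau^{-2\alpha}$. By dominated convergence, on multiplication by $\tau^{2\alpha}$ they tend to $c_1A\ot A$ and $B^2A\ot A^*$. Together with their adjoints, these limits sum to the right side of \eqref{eq:zero}.

The remaining dyads contribute at most a constant times
\[
\iint\norm z\big(\norm{w'}+\norm{w''}+\norm z\big)\,dx\,dy\les C(\tau^{1-3p}+\tau^{-2p}),
\]
because, for example, $\norm z\norm{w'}\les C\tau^{-p}m(x)^2(y(y+\tau))^{-p}$. Since $-2p<1-3p<-2\alpha$, the claim follows.

\emph{Claim 2}. Both $\widehat r(\lambda)$ and $\widehat l(\lambda)$ have the expansion
\begin{equation}\label{eq:laplace}
\sigma+\lambda^{3p-2}\big(B\,\Gamma(2-3p)A_++o(1)\big)\qquad(\lambda\downarrow0).
\end{equation}

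Indeed $\widehat r(\lambda)-\sigma=\iint(e^{-\lambda y}-1)q(x,y)\,dx\,dy$. The last term of \eqref{eq:q} contributes at most $C\int\min(\lambda y,1)k(y)\,dy=C\lambda^\alpha$, and $\alpha>3p-2$. In the other term substitute $(x/\lambda,y/\lambda)$ for $(x,y)$ and use \eqref{eq:w} and dominated convergence. The resulting coefficient of $\lambda^{3p-2}A_+$ is
\[
\iint\frac{e^{-y}-1}{(xy(x+y))^p}\,dx\,dy=B\int_0^\infty(e^{-y}-1)y^{1-3p}\,dy=B\,\Gamma(2-3p),
\]
the integrals converging absolutely since $-1<2-3p<0$. The argument for $l$ is the same.

(a) The functions $r$ and $l$ are integrable, and have norm at most $C(y^{1-3p}+y^{-2p})$ at $y$; for $y\ges1/3$ this is at most $C/y$. In the integral defining $\sigma^1(\tau)$, one of $x$, $y$ and $\tau-x-y$ is at least $\tau/3$. So, for $\tau\ges1$,
\[
\norm{\sigma^1(\tau)}_1\les Cu(\tau/3)+C\tau^{-1}\int_0^\tau u\les C\tau^{\alpha-1}.
\]
Claim 1 gives the same bound for $\sigma^0(\tau)$.

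(b) Set $\psi(t):=e^{-t}-e^{-2t}$ and $\Theta^i(\lambda):=\int_0^\infty\psi(\lambda\tau)\sigma^i(\tau)\,d\tau$ ($i=0,1$). Then $\Theta^0(\lambda)+\Theta^1(\lambda)\in\mathcal V$. By Claim 1 and dominated convergence, as $\lambda\downarrow0$, $\lambda^{1-2\alpha}\Theta^0(\lambda)$ tends to $\gamma$ times the right side of \eqref{eq:zero}, where
\[
\gamma:=\int_0^\infty\psi(t)t^{-2\alpha}\,dt>0 .
\]
Since $\sigma^1$ is a convolution,
\begin{equation}\label{eq:one}
\Theta^1(\lambda)=\widehat u(\lambda)\,\widehat r(\lambda)\ot\widehat l(\lambda)-\widehat u(2\lambda)\,\widehat r(2\lambda)\ot\widehat l(2\lambda).
\end{equation}
Therefore $\lambda^\alpha(\Theta^0(\lambda)+\Theta^1(\lambda))\to(1-2^{-\alpha})\widehat u(1)\,\sigma\ot\sigma$.

(c) Modulo $\sigma\ot\T+\T\ot\sigma$ we may replace $\widehat r$ and $\widehat l$ in \eqref{eq:one} by $\widehat r-\sigma$ and $\widehat l-\sigma$. As $2(3p-2)-\alpha=2\alpha-1$, Claim 2 shows that $\lambda^{1-2\alpha}\Theta^1(\lambda)$ then tends to $-\gamma\vartheta B^2A_+\ot A_+$, where
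\[
\gamma\vartheta=(2^{2\alpha-1}-1)\,\frac{\alpha\,\Gamma(2-3p)^2}{\Gamma(1-\alpha)} .
\]
Thus the required membership holds with
\[
a_-=\tfrac12\gamma(c_1-B^2),\qquad a_+=a_-+\gamma B^2(1-\vartheta).
\]
By \eqref{eq:beta}, $c_1/B^2=\Gamma(p)\Gamma(3p-2)/\Gamma(2p-1)^2$. This exceeds $1$ because $\Gamma$ is strictly log-convex, so $a_->0$. If $\alpha=1/2$ then $\vartheta=0$. If $\alpha>1/2$ then $\gamma=(2^{2\alpha-1}-1)\Gamma(2-2\alpha)/(2\alpha-1)$, whence
\[
\vartheta=\frac{\alpha(2\alpha-1)}{\big(\frac12(3\alpha-1)\big)^2}\cdot\frac{\Gamma\big(\frac32(1-\alpha)\big)^2}{\Gamma(1-\alpha)\,\Gamma(2-2\alpha)} .
\]
The first factor is less than $1$ by the inequality of arithmetic and geometric means, and the second is too, by log-convexity. Therefore $a_+>0$.
\end{proof}

\section{Bessel systems of large dimension}\label{sec:large}

In this section we show that $\E^\alpha$ lies in no noise system when $1/2\les\alpha<1$. Suppose, for a contradiction, that $\phi$ is an embedding of $\E^\alpha$ into a noise system.

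By translation we obtain isometries $\phi_I:\Hil_I\to L^2(\F_I)$ which convert tensor products into products of independent random variables. Set $v_I:=\phi_I(\Omega)$. Let $\Phi_I$ be the positive contraction from the trace class of $\Hil_I$ to $L^1(\F_I)$ given by
\[
\Phi_I(\dyad xy)=\phi_I(x)\,\overline{\phi_I(y)} .
\]
These maps convert traces into expectations, and hence partial traces into conditional expectations. Finally, set $\phi^\ve:=\phi_{[0,\ve]}R_\ve$ and let $\Phi^\ve:\T\to L^1(\Prob)$ be the corresponding contraction. Then $\Phi^\ve\ot\Phi^\ve$ is a contraction into $L^1(\Prob\times\Prob)$.

\begin{lemma}\label{lem:blind}
For each $\tau>0$, $\delta_\ve:=\norm{(\Phi^\ve\ot\Phi^\ve)\sigma(\tau)}_1\to0$ as $\ve\to0$.
\end{lemma}

\begin{proof}
Let $K_1,\dots,K_n$ be consecutive subintervals of $[0,1]$ of length $h:=(\tau+2)\ve$, where $n:=\lfloor1/h\rfloor$. Let $I_i$ and $J_i$ be the initial and final subintervals of $K_i$ of length $\ve$. Let $G_i$ be the sign of the real random variable $(\Phi_{I_i}\ot\Phi_{J_i})\sigma_{I_i,J_i}$. Centre $G_i$ in each of its two arguments with respect to the probability measures $|v_{I_i}|^2\Prob$ and $|v_{J_i}|^2\Prob$, and call the result $T_i$. Thus $|T_i|\les4$. Set
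\[
S:=T_1+\cdots+T_n,\qquad Q:=\Phi_{[0,1]}(\sigma)\in L^1(\Prob).
\]
The centring operation is dual to $D$. So, by Lemma~\ref{lem:consistent} and \eqref{eq:scale},
\begin{equation}\label{eq:mean}
\Ex[QS]=n\,\ve^{1-\alpha}\delta_\ve .
\end{equation}
It therefore suffices to prove that $\Ex[QS]=o(n^\alpha)$.

\emph{Claim 1}. $\Ex[|Q|S^2]\les Cn^{2\alpha}$.

For $i<j$, the same duality and Proposition~\ref{prop:two}(a) give
\[
|\Ex[QT_iT_j]|\les16\norm{\sigma_{K_i,K_j}}_1=16h^{1-\alpha}\norm{\sigma(j-i-1)}_1\les Cn^{\alpha-1}(j-i)^{\alpha-1}.
\]
Hence $\Ex[QS^2]\les C(n+n^{2\alpha})$. By \eqref{eq:q}, there is a vector $x_0$ such that
\begin{equation}\label{eq:positive}
\sigma=\dyad{x_0}\Omega+\dyad\Omega{x_0}+\rho-(\tr\rho)[\Omega],\quad\text{where }\rho:=\iint[w(x,y)]\,dx\,dy\ges0 .
\end{equation}
Writing $v:=v_{[0,1]}$, the negative part $Q^-$ is therefore at most $2|\phi(x_0)||v|+(\tr\rho)|v|^2$. Under $|v|^2\Prob$ the $T_i$ are independent and centred, so $\Ex[|v|^2S^4]\les Cn^2$. By the Cauchy--Schwarz inequality, $\Ex[Q^-S^2]\les Cn$. The claim follows, since $|Q|=Q+2Q^-$ and $n\les n^{2\alpha}$.

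\emph{Claim 2}. $\Ex[fS]=o(\sqrt n\,)$ for each $f\in L^2(\F_{[0,1]})$.

Let $T_i'$ be the result of centring $G_i$ in each argument with respect to $\Prob$ instead. By \eqref{eq:unit}, the measures $(1-|v_{I_i}|^2)\Prob$ and $(1-|v_{J_i}|^2)\Prob$ have total variation $O(\sqrt\ve\,)$. Thus $\norm{T_i-T_i'}_\infty=O(\sqrt\ve\,)$. Also $\Ex T_i$, being the integral of $G_i$ against the product of these two measures, is $O(\ve)$. By independence, $\sum(T_i-T_i')$ is bounded in $L^2(\Prob)$.

Now $T_i'$ belongs to the spectral subspace of those sets which lie in $I_i\cup J_i$ and meet both intervals. Therefore
\[
\Big|\Ex\Big[f\sum T_i'\Big]\Big|^2\les16\,n\,\mu_f\{Z:0<\diam Z\les h\}=o(n),
\]
which proves the claim.

For $M>0$, apply Claim 2 to $f=Q1_{\{|Q|\les M\}}$, and Claim 1 with the Cauchy--Schwarz inequality to $Q-f$. This yields
\[
\limsup_{\ve\to0}n^{-\alpha}|\Ex[QS]|\les C\,\norm{Q1_{\{|Q|>M\}}}_1^{1/2}.
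\]
Now let $M\to\infty$.
\end{proof}

\begin{theorem}\label{thm:B}
Let $1/2\les\alpha<1$. Then $\E^\alpha$ does not embed in any noise system. In particular, the Arveson system of the Brownian zeros does not.
\end{theorem}

\begin{proof}
We continue with the supposed embedding $\phi$. The operators whose images under $\Phi^\ve\ot\Phi^\ve$ tend to $0$ form a closed subspace. By Lemma~\ref{lem:blind} it contains $\mathcal V$, and hence $\sigma\ot\sigma$. Thus
\begin{equation}\label{eq:null}
\norm{\Phi^\ve(\sigma)}_1\to0 .
\end{equation}
The subspace therefore contains $\sigma\ot\T+\T\ot\sigma$, and so also the operator in Proposition~\ref{prop:two}(c). Write $W_\ve=U_\ve+\mathrm{i}V_\ve$ for $\phi^\ve(\chi)$, and let primes denote independent copies. Since $\phi^\ve(\Omega)\to1$ in $L^2$, we have $\norm{\Phi^\ve(A)-W_\ve}_1\to0$. It follows that
\begin{equation}\label{eq:form}
\Ex\big|a_+U_\ve U_\ve'-a_-V_\ve V_\ve'\big|\to0 .
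\end{equation}

Let $\ve$ now run through a sequence tending to $0$. The vectors $x$ for which $|\phi^\ve(x)|^2$ is uniformly integrable form a closed subspace; we show that it contains $\chi$. By \eqref{eq:positive} and \eqref{eq:null}, $\Phi^\ve(\rho)$ differs from an $L^2$-bounded sequence by terms tending to $0$ in $L^1$, so it is uniformly integrable. Let $x_t$ be the integral of $w$ over $[t,t+1]^2$. Then $[x_t]\les\rho$, so $x_t$ lies in the subspace, and $t^{2p}x_t\to\chi$ as $t\to\infty$.

Passing to a subsequence, $W_\ve$ therefore converges in law, with its second moments, to some $W=U+\mathrm{i}V$ satisfying $\Ex|W|^2=\norm\chi^2>0$. By \eqref{eq:form}, any two points of the support of $W$, equal or not, are orthogonal for the form $a_+UU'-a_-VV'$. Hence the support lies in one of the two lines $a_+U^2=a_-V^2$. Neither of these is the real axis, so
\begin{equation}\label{eq:phase}
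\lim\Ex W_\ve^2=\beta\norm\chi^2,\quad\text{where }|\beta|=1\text{ and }\beta\ne1 .
\end{equation}

On the other hand, define contractions $M^\ve$ by $\ip{\bar x}{M^\ve y}=\Ex[\phi^\ve(x)\phi^\ve(y)]$. They factorise as $M_1^\ve\ot M_2^\ve$ over the two halves of $[0,1]$, the factors being defined in the same way. Along a further subsequence $M_i^\ve$ converges weakly to a contraction $M_i$; set $M:=M_1\ot M_2$. By \eqref{eq:unit}, $\ip\Omega{M_i\Omega}=1$, so $M_i$ and $M_i^*$ fix $\Omega$. Similarly \eqref{eq:phase} gives $M\chi=\beta\chi$.

By \eqref{eq:tensor},
\[
\chi=\chi_1\ot\Omega+\Omega\ot\chi_2+z,
\]
where $\chi_i$ is the indicator of the nonempty subsets of the $i$th half, and $z=\kappa(\min Z_2-\max Z_1)$ on pairs of nonempty sets. The three summands lie in mutually orthogonal subspaces reducing $M$. Therefore $M_i\chi_i=\beta\chi_i$ and $Mz=\beta z$, and consequently $M^*z=\bar\beta z$. It follows that
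\[
\beta^2\ip z{\chi_1\ot\chi_2}=\ip z{M(\chi_1\ot\chi_2)}=\beta\ip z{\chi_1\ot\chi_2}.
\]
The inner product is strictly positive, so $\beta=1$, contrary to \eqref{eq:phase}.
\end{proof}

We end the section with a consequence for quantum dynamics. Set $\mathsf h:=L^2(\Real_+)$ and define $V_t:\mathsf h\to\Hil_{[0,t]}\ot\mathsf h$ by
\[
(V_tf)(\emptyset,y):=f(t+y),\qquad(V_tf)(Z,y):=f(\min Z)\,\kappa(t-\max Z+y)\quad(Z\ne\emptyset).
\]
By \eqref{eq:u} each $V_t$ is isometric, and by \eqref{eq:tensor}, $V_{s+t}=(1\ot V_t)V_s$. Thus
\[
P^\alpha_t(X):=V_t^*(1\ot X)V_t\qquad(X\in B(\mathsf h))
\]
defines a unital quantum dynamical semigroup. It describes a particle which is transported to the origin and re-emitted in the non-normalisable state $\kappa$, and is of the kind studied by Powers (\cite{Pow}).

By an \emph{unravelling} of $P^\alpha$ we mean a noise together with isometries $\Psi_t:\mathsf h\to L^2(\F_{[0,t]})\ot\mathsf h$ such that
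\[
\Psi_{s+t}=(1\ot\Psi_t)\Psi_s\quad\text{and}\quad\ip f{P^\alpha_t(X)f}=\Ex\ip{\Psi_tf}{X\Psi_tf}.
\]
These are the basic properties of the solution operators of a linear stochastic Schr\"odinger equation.

\begin{corollary}\label{cor:unravel}
For $1/2\les\alpha<1$, the semigroup $P^\alpha$ has a spatial Arveson system but no unravelling.
\end{corollary}

\begin{proof}
The minimal Stinespring space of $P^\alpha_t$ is the closed span of the vectors $(1\ot\langle g|)V_tf$. It is contained in $F_{[0,t]}$, and contains $\Omega$ and $f(\min Z)\kappa(t-\max Z+y)$ for $f\in C[0,t]$ and $y>0$. Differentiating repeatedly in $y$ and applying the Weierstrass theorem, we see that it equals $F_{[0,t]}$. By Lemma~\ref{lem:generate} this inclusion system generates $\E^\alpha$, which is thus the Arveson system of $P^\alpha$ (\cite{BhM}).

Given an unravelling, uniqueness of minimal Stinespring representations provides isometries $j_t:F_{[0,t]}\to L^2(\F_{[0,t]})$ with $(j_t\ot1)V_t=\Psi_t$. Then $j_{s+t}$ is a restriction of $j_s\ot j_t$, so $j$ extends to an isomorphism of $\E^\alpha$ onto a product subsystem of the noise system. Product subsystems are Arveson subsystems, and algebraically isomorphic Arveson systems are isomorphic (\cite{BLM}, Theorem 1.4; \cite{Lie}, Corollary 7.16). This contradicts Theorem~\ref{thm:B}.
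\end{proof}

\section{Bessel systems of small dimension}\label{sec:small}

In this section $0<\alpha\les1/20$. We embed $\E^\alpha$ in a discrete time Gaussian model and show that, for small enough $\alpha$, no mass is lost in the continuum limit.

\begin{notation}
For $I=[s,t]$ and $\lambda,\mu\ges0$, define $x_I(\lambda,\mu)\in\Hil_I\ominus\mathbb C\Omega$, and a weight, by
\[
x_I(\lambda,\mu)(Z):=e^{-\lambda(\min Z-s)-\mu(t-\max Z)},\qquad
\omega_h(\lambda,\mu):=h^p\big((1+\lambda h)(1+\mu h)\big)^{-2/5}.
\]
Set $\varrho(d\xi):=\Gamma(p)^{-1}\xi^{p-1}d\xi$, so that $\kappa(x)=\int_0^\infty e^{-\xi x}\varrho(d\xi)$.
\end{notation}

The vectors $x_I(\lambda,\mu)$ and $\Omega$ are total in $F_I$. By Lemma~\ref{lem:three} and scaling,
\begin{equation}\label{eq:L2}
\norm{x_I(\lambda,\mu)}\les3\sqrt\alpha\,\omega_{|I|}(\lambda,\mu),
\end{equation}
and by \eqref{eq:tensor}, for adjacent intervals $I<J$,
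\begin{equation}\label{eq:compose}
x_{I\cup J}(\lambda,\mu)=e^{-\mu|J|}x_I(\lambda,\mu)\ot\Omega+e^{-\lambda|I|}\Omega\ot x_J(\lambda,\mu)+\int x_I(\lambda,\xi)\ot x_J(\xi,\mu)\,\varrho(d\xi).
\end{equation}

For $n\in\mathbb N$, choose an isometry from $\Hil_{[0,2^{-n}]}$ into an $L^2$-space which sends $\Omega$ to $1$, and real functions orthogonal to $\Omega$ to real centred jointly Gaussian variables. Place independent copies on the cells of the grid $2^{-n}\mathbb Z$. Their tensor product is an isometry $\phi_n$ from $\Hil$ into an $L^2$-space.

\begin{lemma}\label{lem:four}
There is $\alpha_0\in\,]0,1/20]$ such that, for $\alpha\les\alpha_0$, $n\in\mathbb N$ and every interval $K$ with endpoints in $2^{-n}\mathbb Z$,
\[
\norm{\phi_n(x_K(\lambda,\mu))}_4\les\omega_{|K|}(\lambda,\mu)\qquad(\lambda,\mu\ges0).
\]
\end{lemma}

\begin{proof}
Set $\delta:=3^{26}\sqrt\alpha$. We prove the bound $\delta\omega_{|K|}$ by induction on the number $N$ of cells in $K$. The random variable is a polynomial of degree at most $N$ in Gaussian variables, so its $L^4$-norm is at most $3^{N/2}$ times its $L^2$-norm (\cite{Jan}, Theorem 5.10). By \eqref{eq:L2}, this settles the case $N\les50$.

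For $N>50$, split $K$ at a grid point into $I<J$, as evenly as possible. By scaling we may take $|K|=1$, and then $|I|,|J|\in[0.49,0.51]$. Let $Y_1,Y_2,Y_3$ be the images under $\phi_n$ of the three terms in \eqref{eq:compose}, and abbreviate $\omega_1(\lambda,\mu)$ to $\omega$. Set
\[
a:=\Big(\frac{1+\lambda}{1+0.49\lambda}\Big)^{8/5},\qquad b:=\Big(\frac{1+\mu}{1+0.49\mu}\Big)^{8/5}.
\]
Then $a,b\in[1,3.2]$. Also $a\les(1+0.51\lambda)^{8/5}\les e^{0.82\lambda}$, so $e^{-4\lambda|I|}\les a^{-2}$, and likewise $e^{-4\mu|J|}\les b^{-2}$. Since $4p\ges2$, both $\omega_{|I|}^4$ and $\omega_{|J|}^4$ are at most $0.51^2ab\,\omega^4$. The inductive hypothesis therefore gives
\[
\Ex Y_1^4+\Ex Y_2^4\les0.51^2\,(a/b+b/a)\,\delta^4\omega^4\les0.92\,\delta^4\omega^4 .
\]
The variables $Y_1$ and $Y_2$ are real, centred and independent, and $\Ex Y_1^2+\Ex Y_2^2\les9\alpha\omega^2$ by \eqref{eq:L2}. Hence
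\[
\norm{Y_1+Y_2}_4=\big(\Ex Y_1^4+\Ex Y_2^4+6\,\Ex Y_1^2\,\Ex Y_2^2\big)^{1/4}\les(0.98\,\delta+4\sqrt\alpha\,)\,\omega\les0.99\,\delta\omega .
\]
By Minkowski's inequality and independence,
\[
\norm{Y_3}_4\les\delta^2\int\omega_{|I|}(\lambda,\xi)\,\omega_{|J|}(\xi,\mu)\,\varrho(d\xi)\les C_0\delta^2\omega ,
\]
where $C_0\ges1$ is an absolute constant, because $1/2\les p\les21/40<4/5$. It remains to choose $\alpha_0$ so that $C_0\delta\les0.01$.
\end{proof}

\begin{theorem}\label{thm:C}
Let $0<\alpha\les\alpha_0$. Then $\E^\alpha$ is isomorphic to the Arveson system of a black noise.
\end{theorem}

\begin{proof}
Since each $\phi_n$ is isometric and $\Hil$ is separable, the finite dimensional distributions of $(\phi_n(x))_{x\in\Hil}$ converge along a subsequence. Realise the limit $(\phi(x))_{x\in\Hil}$ on a standard probability space whose $\sigma$-field it generates. Then $\phi$ is linear, $\phi(\Omega)=1$ and, by Fatou's lemma, $\phi$ is a contraction into $L^2$.

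\emph{Claim 1}. $\phi$ embeds $\E^\alpha$ in a noise system.

Consider linear combinations of tensor products of vectors $\Omega$ and $x_I(\lambda,\mu)$, over intervals with dyadic endpoints. By Lemma~\ref{lem:generate} they are dense in $\Hil$. By Lemma~\ref{lem:four} and independence, their images under $\phi_n$ are bounded in $L^4$, so their $L^2$-norms are preserved in the limit. Thus $\phi$ is isometric.

Let $\F_I$ be generated by $\phi(\Hil_I)$. If a dyadic point separates $I$ from $J$, then $\F_I$ and $\F_J$ are independent and $\phi(x\ot y)=\phi(x)\phi(y)$ for $x\in\Hil_I$ and $y\in\Hil_J$, because these properties hold for $\phi_n$ when $n$ is large. They extend to all adjacent intervals, since vectors of $\Hil_I$ can be approximated by vectors supported away from the endpoints of $I$. As simple tensors are total, $\F_I$ and $\F_J$ generate $\F_{I\cup J}$.

The law of $\phi$ is invariant under dyadic translations of $\Hil$ and hence, by strong continuity, under all translations. We obtain a continuous one-parameter group of automorphisms of the measure algebra, which is induced by a measurable flow (\cite{Mac}). This proves the claim.

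\emph{Claim 2}. $\phi$ is onto.

Set $X_I(\lambda,\mu):=\phi(x_I(\lambda,\mu))$. For $I$ with dyadic endpoints this real variable obeys the bound of Lemma~\ref{lem:four}, by Fatou's lemma. Fix $X=X_J(\lambda,\mu)$ of this form. Let $I\subset J$ be a cell of a fine dyadic grid of mesh $\ve$, and let $L$ and $R$ be the parts of $J$ to its left and right. Write $D_IX$ for $X$ minus its conditional expectation given the noise outside $I$. Applying \eqref{eq:compose} twice,
\[
D_IX=\iint\Lambda_L(d\xi)\,X_I(\xi,\eta)\,\Lambda_R(d\eta),
\]
where
\[
\Lambda_L(d\xi):=e^{-\lambda|L|}\delta_\lambda(d\xi)+X_L(\lambda,\xi)\varrho(d\xi),\qquad
\Lambda_R(d\eta):=e^{-\mu|R|}\delta_\mu(d\eta)+X_R(\eta,\mu)\varrho(d\eta),
\]
the variable of an empty part being $0$. Since $2/5<p<4/5$,
\[
1+\int|L|^p(\xi|L|)^{-2/5}(1+\xi\ve)^{-2/5}\varrho(d\xi)\les C\ve^{2/5-p},
\]
with $C$ independent of $I$, and similarly for $R$. So, by Minkowski's inequality and independence, $\norm{D_IX}_4\les C\ve^{4/5-p}$. For cells outside $J$, $D_IX=0$. Summing over the cells,
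\begin{equation}\label{eq:small}
\sum\nolimits_I\norm{D_IX}_4^4\les C\ve^{11/5-4p}=C\ve^{1/5-2\alpha}\to0\qquad(\ve\to0).
\end{equation}

Now let $\mathbf X$ be a finite vector of such variables, all belonging to an interval $K$ with integer endpoints. Let $f=G(\mathbf X)$, with $G$ smooth and compactly supported. For a cell $I$ of $K$, let $P_I$ be the projection of $L^2(\F_K)$ onto $\phi(\Hil_I)\ot L^2(\F_{K\setminus I})$. The vector $\mathbf Y:=\mathbf X-D_I\mathbf X$ is $\F_{K\setminus I}$-measurable, so the range of $P_I$ contains
\[
G(\mathbf Y)+\nabla G(\mathbf Y)\cdot D_I\mathbf X .
\]
By Taylor's theorem, $\norm{f-P_If}_2^2\les C\,\Ex|D_I\mathbf X|^4$. The $P_I$ commute, and their product is the projection $P$ onto $\phi(\Hil_K)$. Therefore
\[
\norm{f-Pf}_2^2\les\sum\nolimits_I\norm{f-P_If}_2^2\to0
\]
by \eqref{eq:small}, so $f\in\phi(\Hil_K)$. Such functions $f$ are total in $L^2$, which proves the claim.

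Since $\Ex_I\phi(x)=\phi(1_{\C_I}x)$, it follows that $\phi(\Hil_I)=L^2(\F_I)$ for every $I$. The spectral type of the noise is thus that of $\delta_\emptyset+\nu$, for which the singletons are null, so the noise is black.
\end{proof}

\begin{remark}
For $\alpha\les\alpha_0$ the isometries $(\phi\ot1)V_t$ unravel $P^\alpha$ by a black noise, in contrast to Corollary~\ref{cor:unravel}. No attempt has been made to optimise $\alpha_0$, and our arguments leave the range $\alpha_0<\alpha<1/2$ undecided.
\end{remark}

\end{document}
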